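\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\,|\,#2\right\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}

\begin{document}
\title[IFS, cycles, and Fourier bases]{Affine iterated function systems, cycles,\\
and Fourier bases without transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dutkay and Jorgensen that the
$W_B$-cycles of an affine system $(B,L,R)$ in Hadamard duality generate an
orthonormal Fourier basis for its invariant measure, provided the zeroes of
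$W_B$ are transversal. The proof uses Parseval's identity in finite dimensions,
compactness, and Bessel's inequality. It involves no transfer operator, no
harmonic functions and no minimum principle. It applies to real expansive
matrices in every dimension, and it needs only the first of the two clauses of
the transversality condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In wavelet theory, a basis is assembled from an increasing chain of resolution
subspaces. An affine iterated function system (IFS) with $N$ maps comes with
such a chain: the functions of the first $n$ digits form a space $V_n$ of
dimension $N^n$. When the digits are part of a Hadamard pair, each $V_n$ has a
finite Fourier basis. The difficulty lies in the limit $n\to\infty$. Already for
the binary digits on $[0,1]$, the obvious frequencies $0,1,\dots,2^n-1$ fill out
only half of $\bz$.

Jorgensen and Pedersen \cite{JoPe98} found the first fractal measure with a
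Fourier basis, and Strichartz \cite{Str00} gave a sufficient condition for the
obvious frequencies to be complete. \L aba and Wang \cite{LaWa02} showed that, on
the line, the obstruction consists of certain cycles of a dual IFS. Dutkay and
Jorgensen \cite[Theorem 8.4]{DuJo06} then proved that these cycles generate
exactly the missing frequencies, in any dimension, under a transversality
condition (TZ). Our purpose is to give a simpler proof of their result; see
Theorem \ref{thmain}.

The earlier proofs known to us all deduce completeness from the fixed points of
a Ruelle transfer operator. The original one uses measures on path space,
martingale convergence, and the ergodic theorem of Ionescu Tulcea and Marinescu.
Shorter arguments, in the spirit of \cite{LaWa02}, were given by Dutkay,
Picioroaga and Song \cite{DPS14} on the line, by means of Cuntz isometries, and
by Dutkay and Lai \cite[Appendix]{DuLa17} in $\br^d$. The latter is the simplest
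we know. It shows that $\sum_\lambda|\hat\mu(x+\lambda)|^2$ is fixed by the
transfer operator, studies the set where this function is smallest on an
invariant ball, and concludes with the completeness criterion of \cite{JoPe98}.
It is stated for integer data, and assumes that every minimal compact invariant
set is a $W_B$-cycle, a property which would still have to be derived from (TZ).

Here we estimate the projection onto the span of the exponentials directly on
$V_n$. Let $\Lambda$ be the set generated by the cycles, and let $S$ be the
transpose of the scaling matrix. Condition (TZ) shows that $\hat\mu$ does not
vanish identically on $x+\Lambda$, for any $x$ in the dual attractor (Section
\ref{Scycles}). Hence each of the $N^n$ obvious frequencies can be moved by an
element of $S^n\Lambda$ so that its exponential has a component in $V_n$ of
length at least some fixed $\delta>0$. Bessel's inequality finishes the proof
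(Section \ref{Sspectrum}).

A lower bound of this kind goes back to Strichartz \cite{Str00}, and to Cohen's
condition for wavelets; see \cite[Chapter 6]{Dau92}. Obtaining it by compactness,
and testing it on step functions, are ideas of Dutkay, Haussermann and Lai
\cite{DHL19}; see also \cite[Section 2]{DLW16}. They move frequencies by elements
of $S^n\bz^d$ in order to construct a new spectrum. This requires a nested
induction along a sparse sequence of levels, a perturbation estimate, and a
theorem that the IFS has no overlap. Our observation is that the corrections can
be taken from $\Lambda$ itself. The corrected frequencies then stay in $\Lambda$,
so the choices at different levels need not be related at all, and the estimate
applies to the prescribed set. Overlaps play no role, because we work on the
symbol space. We also find that the second clause of (TZ) is unnecessary (Lemma
\ref{lemexit}).

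\section{Definitions and background}

Let $R$ be a real $d\times d$ matrix whose eigenvalues have modulus greater than
$1$, and put $S:=R^t$. Let $B,L\subset\br^d$ have $N$ elements each. Throughout
the paper we assume, as in \cite[Section 8]{DuJo06}, that
\begin{gather}
\text{the matrix }N^{-1/2}\bigl(e^{2\pi iR^{-1}b\cdot l}\bigr)_{b\in B,\,l\in L}
\text{ is unitary},\label{eqhad}\\
R^nb\cdot l\in\bz\qquad(b\in B,\ l\in L,\ n\geq0),\label{eqint}\\
0\in B\cap L.\label{eqzero}
\end{gather}
Let $\mu$ be the invariant probability measure, with equal weights, of the maps
$x\mapsto R^{-1}(x+b)$, $b\in B$. Equivalently \cite{Hut81}, $\mu$ is the image
of the uniform product measure on $\Omega:=\prod_1^\infty B$ under
$$\pi(b_1,b_2,\dots):=\sum_{j\geq1}R^{-j}b_j.$$
We write
$$e_t(x):=e^{2\pi it\cdot x},\quad \hat\mu(t):=\int e_t\,d\mu,\quad
m(t):=\frac1N\sum_{b\in B}e^{2\pi ib\cdot t},\quad W_B:=|m|^2.$$

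The dual IFS consists of the maps $\tau_lx:=S^{-1}(x+l)$, $l\in L$. Its attractor
$X_L:=\{\sum_{j\geq1}S^{-j}l_j\,|\,l_j\in L\}$ is compact, contains $0$, and is
mapped into itself by each $\tau_l$. For a word $w=l_1\dots l_n\in L^n$, set
$$k_w:=l_1+Sl_2+\dots+S^{n-1}l_n,\qquad
\tau_wx:=\tau_{l_n}\cdots\tau_{l_1}x=S^{-n}(x+k_w),$$
with $k_w=0$ for the empty word.

\begin{definition}\label{deflambda}
A point $x$ is \emph{periodic} if $\tau_wx=x$ for some non-empty word
$w=l_1\dots l_p$. The points $\tau_{l_1\dots l_j}x$, $1\leq j\leq p$, then form a
\emph{cycle}. It is a \emph{$W_B$-cycle} if $W_B=1$ at all of its points. We
denote by $\Lambda$ the smallest subset of $\br^d$ which contains the negatives
of the points of all $W_B$-cycles and satisfies $L+S\Lambda\subset\Lambda$.
\end{definition}

Since $\{0\}$ is a $W_B$-cycle, the definition gives
\begin{equation}\label{eqrep}
0\in\Lambda,\qquad k_w+S^n\Lambda\subset\Lambda\quad(w\in L^n).
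\end{equation}

\begin{definition}[{\cite[Definition 5.6]{DuJo06}}]\label{deftz}
Condition (TZ) for $W_B$ has two clauses.
\begin{itemize}
\item[(TZ1)] For each non-periodic $x\in X_L$ there is an $n_x$ such that
$W_B(\tau_wx)\neq0$ for all words $w$ of length at least $n_x$.
\item[(TZ2)] If $x_1$ follows $x_0$ on a cycle, then $W_B$ vanishes at each
periodic point $\tau_lx_0$ other than $x_1$.
\end{itemize}
\end{definition}

If (TZ) is imposed on a ground space larger than $X_L$, such as an invariant
ball, the hypothesis only becomes stronger.

\section{Setup}

\subsection{A group of periods}
Consider the additive group
$$\Gamma:=\{t\in\br^d\,|\,b\cdot S^nt\in\bz\text{ for all }b\in B,\ n\geq0\},$$
and write $s\equiv t$ when $s-t\in\Gamma$. If $s\equiv t$, then $Ss\equiv St$ and
$m(s)=m(t)$. By (\ref{eqint}), $\Gamma$ contains $L$, and hence every $k_w$. Thus
\begin{equation}\label{eqcong}
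S^n\tau_wx\equiv x\qquad(x\in\br^d,\ w\in L^n).
\end{equation}

\begin{lemma}\label{lemgamma}
$\Lambda\subset\Gamma$.
\end{lemma}

\begin{proof}
Let $c$ lie on a $W_B$-cycle. The numbers $e^{2\pi ib\cdot c}$, $b\in B$, have an
average of modulus $1$, and one of them is $1$. So $b\cdot c\in\bz$ for all
$b\in B$. By (\ref{eqcong}), each $S^nc$ is congruent to a point of the same
cycle, so $b\cdot S^nc\in\bz$ as well. Therefore $-c\in\Gamma$. As
$L+S\Gamma\subset\Gamma$, the lemma follows.
\end{proof}

\subsection{Lifting to the symbol space}
The map $f\mapsto f\circ\pi$ is an isometry of $L^2(\mu)$ into $L^2(\Omega)$. Let
$V_n\subset L^2(\Omega)$ be the space of functions of $b_1,\dots,b_n$. It has
dimension $N^n$, and $\bigcup_nV_n$ is dense. Put
$$E_t:=e_t\circ\pi=\prod_{j=1}^\infty e^{2\pi ib_j\cdot S^{-j}t},\qquad
E_t^{(n)}:=\prod_{j=1}^ne^{2\pi ib_j\cdot S^{-j}t}\in V_n.$$
Note that $E_t^{(n)}$ depends only on $t$ modulo $S^n\Gamma$. Inner products are
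linear in the second variable, so $\ip{E_s}{E_t}=\hat\mu(t-s)$. The product of
the factors of $E_t$ with $j>n$ is independent of $b_1,\dots,b_n$ and has mean
$\hat\mu(S^{-n}t)$. This gives the identity on which the proof rests:
\begin{equation}\label{eqkey}
\ip{g}{E_{t+S^n\gamma}}=\ip{g}{E_t^{(n)}}\hat\mu(S^{-n}t+\gamma)
\qquad(g\in V_n,\ t\in\br^d,\ \gamma\in\Gamma).
\end{equation}
For $w=l_1\dots l_n$ and $x\in\br^d$, define
$$u_w:=E^{(n)}_{k_w},\qquad
a_w(x):=\ip{E_{-x}^{(n)}}{u_w}=\prod_{j=1}^nm\bigl(S^{-j}(x+k_w)\bigr)
=\prod_{j=1}^nm(\tau_{l_1\dots l_j}x).$$
The last equality holds because $S^{-j}(x+k_w)\equiv\tau_{l_1\dots l_j}x$. With
$g=1$ and $t=x+k_w$, identity (\ref{eqkey}) reads
\begin{equation}\label{eqfactor}
\hat\mu(x+k_w+S^n\gamma)=a_w(x)\,\hat\mu(\tau_wx+\gamma)\qquad(\gamma\in\Gamma).
\end{equation}

\begin{lemma}\label{lembasis}
Let $n\geq1$.
\begin{itemize}
\item[(i)] The functions $u_w$, $w\in L^n$, form an orthonormal basis of $V_n$.
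In particular, $\sum_{w\in L^n}|a_w(x)|^2=1$ for all $x\in\br^d$.
\item[(ii)] If $v\neq w$ are in $L^n$ and $\gamma,\gamma'\in\Gamma$, then
$E_{k_v+S^n\gamma'}\perp E_{k_w+S^n\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $w$ and $v$ first differ in place $j$, where their letters are $l$
and $l'$. Then $S^{-j}(k_w-k_v)\equiv S^{-1}(l-l')$, which is a zero of $m$ by
(\ref{eqhad}). Hence $\ip{u_v}{u_w}=a_w(-k_v)=0$. Counting dimensions, and
applying Parseval's identity to $E_{-x}^{(n)}$, we get (i). For (ii), use
(\ref{eqfactor}) with $x=-k_v$ and with $\gamma-\gamma'$ in place of $\gamma$.
\end{proof}

\section{Cycles and zeroes}\label{Scycles}

We distinguish between periodic and non-periodic points, as in
\cite[Proposition 5.7]{DuJo06}. The following lemma takes the place of (TZ2).

\begin{lemma}\label{lemexit}
If $x$ is periodic but lies on no $W_B$-cycle, then there is a word $v$ such that
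$a_v(x)\neq0$ and $\tau_vx$ is not periodic.
\end{lemma}

\begin{proof}
Let $x=\tau_wx$ with $w\in L^p$, $p\geq1$. By hypothesis $|a_w(x)|<1$, so Lemma
\ref{lembasis}(i) gives $v\neq w$ in $L^p$ with $a_v(x)\neq0$. Put $y:=\tau_vx$.
By (\ref{eqcong}), $S^py\equiv x\equiv S^px$. If $y$ were periodic, we would also
have $S^qy\equiv y$ for some $q\geq1$, and so $y\equiv S^{pq}y\equiv x$. Then
$k_v-k_w=S^p(y-x)\in S^p\Gamma$, and $u_v=u_w$, contrary to Lemma
\ref{lembasis}(i).
\end{proof}

\begin{proposition}\label{propnv}
Condition \textup{(TZ1)} implies that
\begin{equation}\label{eqnv}
\text{for every }x\in X_L\text{ there is a }\lambda\in\Lambda\text{ with }
\hat\mu(x+\lambda)\neq0.
\end{equation}
\end{proposition}

\begin{proof}
If $x$ lies on a $W_B$-cycle, take $\lambda=-x$.

If $x$ is not periodic, use Lemma \ref{lembasis}(i) to choose a word $w$, longer
than $n_x$, with $a_w(x)\neq0$. Appending zeroes to $w$ keeps $a_w(x)\neq0$, by
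(TZ1), and makes $\tau_wx$ tend to $0$. Since $\hat\mu$ is continuous and
$\hat\mu(0)=1$, we may therefore assume that $\hat\mu(\tau_wx)\neq0$. By
(\ref{eqrep}) and (\ref{eqfactor}), we can take $\lambda=k_w$.

In the remaining case, let $v\in L^p$ be given by Lemma \ref{lemexit}. The
preceding paragraph provides $\gamma\in\Lambda$ with
$\hat\mu(\tau_vx+\gamma)\neq0$. By (\ref{eqrep}) and (\ref{eqfactor}), we can
take $\lambda=k_v+S^p\gamma$.
\end{proof}

\section{Spectrum of the invariant measure}\label{Sspectrum}

\begin{theorem}\label{thmain}
Assume \textup{(\ref{eqhad})--(\ref{eqzero})}, and let $\Lambda$ be as in
Definition \textup{\ref{deflambda}}. If $W_B$ satisfies \textup{(TZ)}, or only
\textup{(TZ1)}, then $(e_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis
of $L^2(\mu)$.
\end{theorem}

\begin{proof}
\emph{Orthogonality.} We lengthen words along cycles, as in \cite{DPS14}. By the
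minimality of $\Lambda$, each of its elements has the form $k_w-S^nc$, with
$n\geq0$, $w\in L^n$, and $c$ on a $W_B$-cycle. For any $v\in L^p$,
$$k_w-S^nc=k_{wv}-S^{n+p}\tau_vc,$$
so $n$ can be increased at will by following the cycle. Given
$\lambda\neq\lambda'$ in $\Lambda$, we may thus write $\lambda=k_w-S^nc$ and
$\lambda'=k_{w'}-S^nc'$ with the same $n$. Choose words $v,v'$ of a common length
$p\geq1$ with $\tau_vc=c$ and $\tau_{v'}c'=c'$. Then
$$\lambda=k_{wv}-S^{n+p}c,\qquad\lambda'=k_{w'v'}-S^{n+p}c'.$$
As $c=(S^p-I)^{-1}k_v$ and $c'=(S^p-I)^{-1}k_{v'}$, the equality $wv=w'v'$ would
force $\lambda=\lambda'$. So $wv\neq w'v'$, and Lemmas \ref{lemgamma} and
\ref{lembasis}(ii) give $e_\lambda\perp e_{\lambda'}$.

\emph{Completeness.} By (\ref{eqnv}), the open sets
$\bigcup_{\lambda\in\Lambda}\{x\,|\,|\hat\mu(x+\lambda)|>\delta\}$, $\delta>0$,
cover the compact set $X_L$. They are nested, so one of them contains $X_L$; fix
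its $\delta$.

Let $g\in V_n$. For each $w\in L^n$, the point $S^{-n}k_w=\tau_w0$ lies in $X_L$,
so there is a $\gamma_w\in\Lambda$ with $|\hat\mu(S^{-n}k_w+\gamma_w)|>\delta$.
The frequencies $\lambda_w:=k_w+S^n\gamma_w$ belong to $\Lambda$ by
(\ref{eqrep}), and the functions $E_{\lambda_w}$ are orthonormal by Lemma
\ref{lembasis}(ii). Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto
the closed span of $\{E_\lambda\,|\,\lambda\in\Lambda\}$. Bessel's inequality,
(\ref{eqkey}), and Lemma \ref{lembasis}(i) give
$$\|Pg\|^2\geq\sum_{w\in L^n}|\ip{g}{E_{\lambda_w}}|^2
\geq\delta^2\sum_{w\in L^n}|\ip{g}{u_w}|^2=\delta^2\|g\|^2.$$
Since $\delta$ does not depend on $n$, the inequality $\|Pg\|\geq\delta\|g\|$
extends by density to all of $L^2(\Omega)$. If $f\in L^2(\mu)$ is orthogonal to
every $e_\lambda$, $\lambda\in\Lambda$, then $P(f\circ\pi)=0$, and so $f=0$.
\end{proof}

\begin{remark}\label{remiff}
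The proof used (TZ1) only through (\ref{eqnv}). Conversely, if (\ref{eqnv}) fails
at $x$, then $e_{-x}$ is orthogonal to every $e_\lambda$, $\lambda\in\Lambda$.
Thus, under (\ref{eqhad})--(\ref{eqzero}) alone,
\emph{$(e_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis if and only if
\textup{(\ref{eqnv})} holds.} On the line, An, Fu and Jiang \cite{AFJ26} obtain a
criterion of this type for product-form digit sets, using a transfer operator.
An, Liu and Wei \cite{ALW26} use a factorization like (\ref{eqkey}) in the
opposite direction, to pass from a spectrum to frames at the finite levels.
\end{remark}

\section{The case of the real line}

In the plane, the conclusion of Theorem \ref{thmain} can fail without a
hypothesis on the zeroes \cite[Example 9.1]{DuJo06}. On the line no such
hypothesis is needed (compare \cite{DPS14,DuLa17}), and the theorem is often
quoted in that form. It follows from the same lemmas.

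\begin{corollary}
If $d=1$ and \textup{(\ref{eqhad})--(\ref{eqzero})} hold, then
$(e_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$.
\end{corollary}

\begin{proof}
Let $Z$ be the set of points of $X_L$ at which (\ref{eqnv}) fails. It meets no
$W_B$-cycle. If $x\in Z$ and $a_v(x)\neq0$, then $\tau_vx\in Z$, by (\ref{eqrep})
and (\ref{eqfactor}). Starting from $x\in Z$, apply a map $\tau_l$ with
$a_l(x)\neq0$, and then Lemma \ref{lemexit} if $\tau_lx$ is periodic. We reach a
non-periodic point $\tau_vx\in Z$, with $v$ non-empty. Iterating gives a sequence
of non-periodic points of $Z$. They are distinct, since a repeated point would be
periodic. So $Z$ is empty or infinite. But $\hat\mu$ vanishes on $Z$, and this
non-zero entire function has only finitely many zeroes in $X_L$. Hence $Z$ is
empty, and Remark \ref{remiff} applies.
\end{proof}

\begin{example}
Take $R=2$ and $B=L=\{0,1\}$, so that $\mu$ is Lebesgue measure on $[0,1]$. The
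$W_B$-cycles are $\{0\}$ and $\{1\}$, and $\Lambda=\bz$. The numbers $k_w$,
$w\in L^n$, are $0,\dots,2^n-1$. In the proof of Theorem \ref{thmain} we may take
$\gamma_w=0$ when $k_w<2^{n-1}$, and $\gamma_w=-1$ otherwise; any $\delta<2/\pi$
will do. The corrected frequencies $\lambda_w$ are $-2^{n-1},\dots,2^{n-1}-1$, so
the cycle $\{1\}$ supplies the missing half of $\bz$.
\end{example}

\end{document}
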